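# Pointwise limits of inner derivations and invariant measures of the dual flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bratteli, Kishimoto and Robinson showed that the generator of an approximately inner flow with nonzero Connes spectrum is not the pointwise limit of its approximating derivations on the elements of compact spectrum. They assumed that the algebra is separable and has a faithful family of covariant irreducible representations. We prove this for every flow with nonzero Connes spectrum on every C\*-algebra, on a single spectral subspace. We also disprove their expectation that the covariance hypothesis is automatic. The underlying obstruction is an invariant probability measure for the dual flow. It can be present when the Connes spectrum is zero, and in its absence a net of inner derivations does converge.

## 1. Introduction

Let $\alpha$ be a flow, that is, a strongly continuous one-parameter automorphism group, on a nonzero C\*-algebra $A$. Let $\delta$ be its generator and $\Gamma(\alpha)$ its Connes spectrum. Write $A[K]$ for the spectral subspace $A^\alpha([-K,K])$, and put $A_G=\bigcup_K A[K]$. For a sequence $(h_n)$ in $A_{sa}$ put
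$$\mathcal D(h_n)=\{x\in D(\delta): i[h_n,x]\to\delta(x)\}.$$
The flow is *approximately inner* if, for some such sequence, $\operatorname{Ad}e^{ith_n}(x)\to\alpha_t(x)$ locally uniformly in $t$ for all $x$. A *covariant irreducible representation* is an irreducible representation of $A$ in which a continuous unitary group implements $\alpha$.

### Previous results

**Theorem** (Bratteli–Kishimoto–Robinson [BKR, Theorem 2.1]). *Suppose that $A$ is separable, that it has a faithful family of covariant irreducible representations, and that $\Gamma(\alpha)\ne\{0\}$. If $\operatorname{Ad}e^{ith_n}\to\alpha_t$ as above, then $\mathcal D(h_n)\not\supset A_G$.*

The authors verify the covariance hypothesis when $A$ has countably many ideals, or when every nonzero ideal contains a nonzero projection. They write that it is "likely to follow from the approximate innerness of $\alpha$ alone". Their Example 3.7 is a product flow with $\Gamma(\alpha)=\{0\}$ and $\mathcal D(h_n)\supset A_G$.

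I know of no later improvement of this theorem. On particular algebras, approximate innerness itself has been characterized through spectral gaps by Kishimoto [K, §2] and through invariant measures by Christensen and Thomsen [CT, §2].

### New results

**Theorem 1.** *Let $\alpha$ be any flow on any nonzero C\*-algebra $A$. If $q\in\Gamma(\alpha)$ and $0<q<K$, then $\mathcal D(h_n)\not\supset A[K]$ for every sequence $(h_n)$ in $A_{sa}$.*

Thus only the hypothesis $\Gamma(\alpha)\neq\{0\}$ is needed. If $\Gamma(\alpha)=\mathbb R$, convergence fails on $A[K]$ for every $K>0$. The threshold $q$ cannot be lowered, since a flow of period $2\pi/q$ has $\delta=0$ on $A[K]$ for $K<q$.

Theorem 1 follows from a finer result. A point $P$ of $X=\operatorname{Prim}(A\rtimes_\alpha\mathbb R)$ is the kernel of a jointly irreducible covariant pair $(\pi,e^{itH})$. Here $\pi$ alone need not be irreducible. The spectrum $\Sigma(P)$ of $H$ depends only on $P$. The dual action gives a flow $\tau$ on $X$, where $\tau_p$ replaces $H$ by $H-p$. Put
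$$X_L=\{P\in X:\ \Sigma(P)\text{ meets every open interval of length}>L\}.$$
This is a $\tau$-invariant $G_\delta$ set.

**Theorem 2.** *Let $\alpha$ be a flow on a separable C\*-algebra $A$, and let $K>0$.*

*(a) If $X_L$ carries a $\tau$-invariant Borel probability measure for some $0\le L<K$, then no sequence of derivations $\operatorname{ad}ih_n$, $h_n\in A_{sa}$, converges pointwise to $\delta$ on $A[K]$.*

*(b) If $X_K$ carries no such measure, then some net of these derivations converges pointwise to $\delta$ on $A[K]$.*

Nets cannot in general be replaced by sequences in (b); see Remark 5.1. For the following family, which contains [BKR, Example 3.7], we get an exact criterion for sequences.

**Corollary 3.** *Let $\alpha_t=\bigotimes_{j\ge1}\operatorname{Ad}\operatorname{diag}(1,e^{i\lambda_jt})$ on $\bigotimes_{j\geq 1} M_2$, where $g_j:=\lambda_j-\sum_{i<j}\lambda_i\ge1$ for all $j$. Then $\Gamma(\alpha)=\{0\}$. A sequence with $\mathcal D(h_n)\supset A_G$ exists if and only if $\sup_j g_j=\infty$.*

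For example, no such sequence exists when $\lambda_j=2^j$.

The next result refutes the expectation quoted above, so Theorem 1 does not reduce to [BKR].

**Theorem 4.** *There is an approximately inner flow with $\Gamma(\alpha)=\mathbb R$ on a separable nuclear C\*-algebra which has no covariant irreducible representation.*

Finally, under the original hypotheses a single element defeats all sequences and nets at once.

**Theorem 5.** *Let $A$ be separable with a faithful family of covariant irreducible representations. Let $0<q\in\Gamma(\alpha)$ and $\varepsilon>0$. There is a self-adjoint contraction $x\in A[q+\varepsilon]$ such that*
$$\|\delta(x)-d(x)\|\ge q-\varepsilon\quad\text{for every bounded derivation }d\text{ of }A.$$

Since $\|\delta(x)\|\le q+\varepsilon$, no bounded derivation does appreciably better than $d=0$. I do not know whether Theorem 5 needs the covariance hypothesis.

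## 2. Conventions

We use Arveson's spectral theory as in [P, Chapter 8]. Put $\alpha_f(x)=\int f(t)\alpha_t(x)\,dt$ and $\hat f(p)=\int f(t)e^{ipt}dt$. An *$\eta$-kernel* is a Schwartz function $f\ge0$ with $\int f=1$ and $\operatorname{supp}\hat f\subset[-\eta,\eta]$. For such $f$, the element $\int f(t)e^{-iQt}\alpha_t(x)\,dt$ has spectrum in $[Q-\eta,Q+\eta]$. We often omit representations from the notation, and $E$ denotes the spectral measure of $H$.

We need three standard inequalities. Bernstein's inequality says that, for $k\in A[\eta]$ and any bounded linear map $T$ from $A$ to a Banach space,
$$\sup_s\|T\alpha_s(\delta k)\|\le\eta\sup_s\|T\alpha_s(k)\|.\tag{2.1}$$
Likewise $\|\delta x-iQx\|\le\eta\|x\|$ if $x$ has spectrum in $[Q-\eta,Q+\eta]$. For self-adjoint $k,k'$, Duhamel's formula gives
$$\|e^{irk'}c-ce^{irk}\|\le|r|\,\|k'c-ck\|.\tag{2.2}$$
For $a=a^*$ and $g'\in C_c^\infty(\mathbb R)$, Fourier inversion then gives
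$$\|[y,g(a)]\|\le\|\widehat{g'}\|_1\|[y,a]\|.\tag{2.3}$$

We use the $\alpha$-invariant seminorm
$$N(h)=\sup\{\|[h,y]\|:y\in A[2],\ \|y\|\le1\}.$$

## 3. Making the approximating sequence almost invariant

In this section we assume:

**(S)** $A$ is unital, separable and generated by $A[2]$. The elements $h_n=h_n^*\in A[1/n]$ satisfy $N(h_n)\le C$, and $d_n=\operatorname{ad}ih_n$ converges pointwise to $\delta$ on $A[2]$.

Let $\mathcal A$ be the set of $y\in A_G$ such that $\sup_{n,t}\|d_n(\alpha_ty)\|<\infty$ and $d_n(\alpha_ty)\to\delta(\alpha_ty)$ for every $t$. It is an invariant \*-algebra, stable under $\alpha_f$ for $f\in L^1$. It contains $A[2]$, so it is dense.

Put $v_n=\delta(h_n)$. By (2.1),
$$N(v_n)\le C/n,\qquad \sup_s\|[\alpha_s(v_n),y]\|\to0\quad(y\in\mathcal A).\tag{3.1}$$
Differentiating $e^{-td_n}\alpha_t(y)$ for $y\in\mathcal A$, and using density, gives
$$\operatorname{Ad}e^{ith_n}(y)\to\alpha_t(y)\quad\text{locally uniformly in }t\qquad(y\in A).\tag{3.2}$$

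A *test element* is a contraction $x\in\mathcal A$ with spectrum in $[Q-1,Q+1]$ for some $Q>3(C+1)$. Fix one. Then
$$\limsup_n\|[h_n,x]-Qx\|\le1.\tag{3.3}$$

**Proposition 3.1.** *After replacing each $h_n$ by a finite convex combination of $h_n,h_{n+1},\dots$, there is an invariant \*-ideal $\mathcal J$ of $\mathcal A$ such that:*

1. *for $y\in\mathcal J$, we have $\sup_{n,s}\|\alpha_s(v_n)y\|<\infty$, and $\alpha_s(v_n)y\to0$ for each $s$;*
2. *$\pi(\mathcal J)\ne0$ for every covariant pair with $\|\pi(x)\|^2>1/2$.*

As in [BKR], we cancel the frequency of $x$ by multiplying it by an element of frequency $-Q$. We build that element from $h_m$ itself. If $v_m$ acts like a scalar $\mu\neq0$, then $e^{irh_m}$ has frequency $r\mu$. However, it shifts $h_n$, for $n\ll m$, by about $-rv_n$, and these two signs turn out to be incompatible. This is akin to the resonance phenomenon of Houdayer and Marrakchi [HM], whose results we do not use.

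**Lemma 3.2.** *Let $m$ run through a subsequence, and let $k_m=\alpha_{s_m}(h_m)$ for some $s_m\in\mathbb R$. Let $\mu_m$ be real with $\inf|\mu_m|>0$. Let $\xi_m$ be unit vectors in representations of $A$ such that*
$$\|(\alpha_s(\delta k_m)-\mu_m)\xi_m\|\le\varepsilon_m|\mu_m|(1+|s|)\quad(s\in\mathbb R),\qquad\varepsilon_m\to0.\tag{3.4}$$
*Put $u_m=\exp(-iQk_m/\mu_m)$. Suppose that, for some $r$, $u_myu_m^*\to\alpha_r(y)$ for all $y\in A$. Then for every $n$,*
$$\limsup_m\|(h_nx-x\alpha_r(h_n))\xi_m\|\le C.\tag{3.5}$$

*Proof.* We first show that for each $t$,
$$(\alpha_t(u_m)-e^{-iQt}u_m)\xi_m\to0.\tag{3.6}$$
Drop the index $m$ and put $z=(\delta k-\mu)/|\mu|$. By (3.1) we may enlarge $\varepsilon$ so that $\varepsilon>0$ and $N(z)\le\varepsilon$.

Fix $\kappa>0$. Approximating a rapidly oscillating exponential in $C^1[0,1]$, choose a complex polynomial $\Pi$ with $|\Pi|\le2$ and $|\Pi'|\ge\kappa$ on $[0,1]$. Fix an $\eta$-kernel $f$ with $\eta\deg\Pi\le1$. Define
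$$W=\int\frac{\alpha_s(z^2)}{(1+s^2)^2}\,ds,\qquad c_0=(1+W/\varepsilon)^{-1},\qquad c=\alpha_f(c_0).$$
Then $0\le c\le1$ and $\|c_0Wc_0\|\le\varepsilon$. The implied constants below do not depend on $m$.

(i) Since $1-c_0\le W/\varepsilon$, (3.4) gives $\|(1-c)\xi\|^2\le\langle(1-c)\xi,\xi\rangle=O(\varepsilon)$.

(ii) Put $z_t=\int_0^t\alpha_s(z)\,ds=(\alpha_t(k)-k-t\mu)/|\mu|$. The operator Cauchy–Schwarz inequality gives, for all $s$,
$$z_t^2\le|t|\,\big(1+(|t|+|s|)^2\big)^2\alpha_s(W).$$
Hence $\|z_t\alpha_s(c_0)\|\le\sqrt{|t|\varepsilon}\,(1+(|t|+|s|)^2)$, and so $\|z_tc\|=O(\sqrt\varepsilon)$.

(iii) For $y\in A[2]$, expand $[c_0,y]=-\varepsilon^{-1}c_0[W,y]c_0$ by the Leibniz rule. By Cauchy–Schwarz, each of the two resulting terms has norm at most a constant times $\varepsilon^{-1}\|c_0Wc_0\|^{1/2}N(z)\|y\|$. Thus $N(c)\le N(c_0)=O(\sqrt\varepsilon)$.

(iv) We argue as in the Kleinecke–Shirokov theorem. The element $[k,c]$ lies in $A[2]$ and has norm at most $C$. By (iii) it asymptotically commutes with $c$, so
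$$[k,\Pi(c)]-\Pi'(c)[k,c]\to0.$$
Since $\Pi(c)\in A[1]$, we have $\|[k,\Pi(c)]\|\le2C$. Therefore $\limsup\|[k,c]\|\le2C/\kappa$.

Now apply (2.2) with $k'=\alpha_t(k)-t\mu$ and with $k'=k$. This gives
$$\|(e^{iQt}\alpha_t(u)-u)c\|\le Q\|z_tc\|+2Q\|[k,c]\|/|\mu|.$$
As $\kappa$ was arbitrary, (i), (ii) and (iv) prove (3.6).

Next take a $1$-kernel $f_1$ and put $w_m=\int f_1(t)e^{iQt}\alpha_t(u_m)\,dt$. By dominated convergence, $(w_m-u_m)\xi_m\to0$, and $w_my-\alpha_r(y)w_m\to0$ for all $y\in A$. The contraction $\alpha_r(x)w_m$ lies in $A[2]$, so its commutator with $\alpha_r(h_n)$ has norm at most $C$. With $y=h_nx-x\alpha_r(h_n)$ we have
$$[\alpha_r(h_n),\alpha_r(x)w_m]\xi_m=\alpha_r(y)w_m\xi_m+o(1)=u_my\xi_m+o(1).$$
This proves (3.5). ∎

*Proof of Proposition 3.1.* Put $a=x^*x\in A[2]$ and $p_\theta=1_{[\theta,\infty)}(a)\in A^{**}$.

**Step 1: $\Lambda:=\sup_{n,s}\|\alpha_s(v_n)p_{1/4}\|$ is finite.**

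Put $D_m(\theta)=\sup_s\|\alpha_s(v_m)p_\theta\|$, and suppose that $D_m(1/4)\to\infty$ along a subsequence. We use the argument of Borel's growth lemma. Put $\sigma=D_m(1/4)^{-1/4}$ and define
$$\theta_0=1/4,\qquad\theta_{j+1}=\theta_j-D_m(\theta_j)^{-1/2}.$$
Stop at the first $j$ with $D_m(\theta_{j+1})\le(1+\sigma)D_m(\theta_j)$. Such a $j$ exists because $D_m\le\|v_m\|$. The total decrease in $\theta$ is at most $\sigma^2\sum_{i\ge0}(1+\sigma)^{-i/2}=O(\sigma)$. So for large $m$ we obtain $1/8\le\theta'<\theta\le1/4$ such that
$$D:=D_m(\theta)\to\infty,\qquad\theta-\theta'=D^{-1/2},\qquad D_m(\theta')\le(1+o(1))D.$$

Choose $s_m$ so that $v=\alpha_{s_m}(v_m)$ satisfies $\|vp_\theta\|=(1-o(1))D$. Applying a rescaled smooth step function to $a$ gives an element $e$ with $p_\theta\le e\le p_{\theta'}$. By (2.3), $\|[v,e]\|=O(\sqrt D)$. Hence
$$\|eve\|\ge\|evp_\theta\|\ge(1-o(1))D.$$
So in the universal representation there are a unit vector $\xi_m$ in the range of $e$ and a choice $\mu_m=\pm D$ with $\langle v\xi_m,\xi_m\rangle/\mu_m\ge1-o(1)$. Since $\|v\xi_m\|\le(1+o(1))D$, it follows that $\|(v-\mu_m)\xi_m\|=o(D)$. By (2.1),
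$$\|(\alpha_s(v)-v)\xi_m\|\le|s|D_m(\theta')/m.$$
Thus (3.4) holds.

For $y\in\mathcal A$ the commutators $[k_m,y]$ are bounded, while $|\mu_m|\to\infty$. By (2.2), $(u_m)$ is a central sequence, so Lemma 3.2 applies with $r=0$. Combining (3.5), (3.3) and $\|x\xi_m\|^2\ge1/8$ gives $Q\le\sqrt8\,(C+1)$, a contradiction.

Step 1 and (2.1) now give
$$\|(\alpha_s(v_n)-v_n)p_{1/4}\|\le\Lambda|s|/n.\tag{3.7}$$

**Step 2: in any irreducible representation of $A$, $\langle v_n\xi,\xi\rangle\to0$ for every unit vector $\xi=p_{1/2}\xi$.**

Suppose not. The spectral distributions of $v_n$ in $\xi$ have second moments at most $\Lambda^2$. Along a subsequence they therefore converge, together with their means, to a probability measure $\nu$ with mean $\bar\mu\ne0$. Choose $\mu\in\operatorname{supp}\nu$ with $\bar\mu/\mu>0$.

Given $\sigma>0$, take a real $g\in C_c^\infty(\mu-\sigma,\mu+\sigma)$ with $\int g^2d\nu=1$. By (3.1) and (2.3), $(g(v_m))$ is a bounded central sequence. By irreducibility, $g(v_m)^2\to1$ weakly. Fix a smooth function $e$ of $a$ with $p_{1/2}\le e\le p_{1/4}$. The vectors $\zeta_m=eg(v_m)\xi=g(v_m)\xi+o(1)$ satisfy
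$$\langle y\zeta_m,\zeta_m\rangle\to\langle y\xi,\xi\rangle\quad(y\in A),\qquad\limsup\|(v_m-\mu)\zeta_m\|\le\sigma.$$
Let $\sigma\to0$ and use a diagonal argument. We get unit vectors $\xi_m=p_{1/4}\xi_m$ with $(v_m-\mu)\xi_m\to0$, whose vector states converge weak\* to that of $\xi$.

By (3.7) and (3.2), Lemma 3.2 applies with $k_m=h_m$, $\mu_m=\mu$ and $r=-Q/\mu$. So for all $n$,
$$\Big\|\Big([h_n,x]-x\int_0^r\alpha_s(v_n)\,ds\Big)\xi\Big\|\le C.$$
By (3.3) and (3.7), $\limsup\|x(Q-rv_n)\xi\|\le C+1$. Pair this vector with $\zeta=xa^{-1}\xi$, where the inverse is taken on the range of $p_{1/2}$. Since $x^*\zeta=\xi$ and $\|\zeta\|\le\sqrt2$, we get
$$Q<Q(1+\bar\mu/\mu)=Q-r\bar\mu\le\sqrt2\,(C+1),$$
a contradiction.

**Step 3: the ideal.**

Let $b=g(a)$, where $g\ge0$ is a smooth step function vanishing exactly on $(-\infty,1/2]$. The bounded sequence $bv_nb$ tends to $0$ at every pure state, by Step 2. By Choquet's theorem and dominated convergence it tends to $0$ weakly. By Mazur's theorem we can pass to convex combinations of tails so that $\|bv_nb\|\to0$. This preserves (S), the defining properties of $\mathcal A$, and the bound $\Lambda$.

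Now $v_nb^2\to0$, and (3.7) gives $\alpha_s(v_n)b^2\to0$ for each $s$. Let $\mathcal J$ be the set of $y\in\mathcal A$ with property 1. By (3.1) it is an invariant \*-ideal of $\mathcal A$. It contains $\alpha_f(b^2)$ for every $1$-kernel $f$. In a covariant pair with $\|\pi(x)\|^2>1/2$ we have $\pi(b)\ne0$, and hence $\pi(\alpha_f(b^2))\neq0$ by positivity. ∎

## 4. Proofs of Theorems 2(a) and 1

### Proof of Theorem 2(a)

Suppose that $\mathfrak m$ is an invariant probability measure on $X_L$ and that $\mathcal D(h_n)\supset A[K]$. Rescale time so that $K=2$. Fix $L<\ell<\ell'<2$, and fix a Schwartz function $F$ with $\hat F=1$ near $[-\ell',\ell']$ and $\operatorname{supp}\hat F\subset[-2,2]$.

**Reduction to (S).** We may adjoin a unit, since this embeds $X$ as an open invariant set and preserves $\Sigma$. By uniform boundedness, $C=\sup N(h_n)<\infty$. For any kernel $f$, the elements $\alpha_f(h_n)$ obey the same bound. Their derivations $\int f(t)\alpha_td_n\alpha_{-t}\,dt$ still converge to $\delta$ on $A[2]$. By separability and a diagonal argument we may therefore assume $h_n\in A[1/n]$.

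Let $A_0=C^*(A[2])$, and consider a jointly irreducible pair with kernel in $X_L$. If $I$ is an open interval of length $\ell$, then $E(I)yE(I)=E(I)\alpha_F(y)E(I)$ for $y\in A$. So the von Neumann algebra generated by $A_0$ and the $e^{itH}$ contains $B(E(I)\mathcal H)$. An operator in its commutant is thus scalar on each $E(I)\mathcal H$. These scalars agree whenever two intervals overlap in length greater than $L$, so they all agree.

Hence the pair remains jointly irreducible on $A_0$. The map $P\mapsto P\cap(A_0\rtimes\mathbb R)$ on $X_L$ is continuous and equivariant, and it preserves $\Sigma$. Pushing $\mathfrak m$ forward, we may assume $A=A_0$. Now (S) holds.

**Choice of a test element.** Let $P\in X_L$, with pair $(\pi,e^{itH})$. The flow on $\pi(A)$ has unbounded spectrum. Otherwise a vector of bounded $H$-spectrum would generate an invariant subspace of bounded $H$-spectrum, although $\Sigma(P)$ is unbounded. So $\pi(A)$ contains approximate eigenoperators of norm one for some frequency $Q>3(C+1)$.

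Lift one of them to a contraction and approximate the lift by a contraction $x_0\in\mathcal A$. Put $x=\int f(t)e^{-iQt}\alpha_t(x_0)\,dt$, with $f$ a fixed $1$-kernel. For good enough approximations, $x$ is a test element with $\|\pi(x)\|^2>1/2$.

The open invariant sets $\{P:\|\pi(x)\|^2>1/2\}$ therefore cover $X_L$. As $X$ is second countable, one of them has positive measure. Restrict $\mathfrak m$ to it and normalize. Apply Proposition 3.1, and let $J$ be the closure of $\mathcal J$.

**A commutator bound in the crossed product.** Let $y\in\mathcal J$ and $k=\alpha_s(h_n)$. The derivative of $t\mapsto e^{-itk}\alpha_t(y)e^{ith_n}$ has norm
$$\|(\delta-d_n)(\alpha_ty)-i(k-h_n)\alpha_t(y)\|,$$
which tends to $0$ boundedly as $n\to\infty$. Thus $\alpha_t(y)e^{ith_n}-e^{itk}y\to0$. Subtract the case $s=0$, take adjoints and use density to get
$$y\big(\alpha_s(e^{ith_n})-e^{ith_n}\big)\to0\qquad(y\in J;\ s,t\in\mathbb R).\tag{4.1}$$

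For $w\in L^1(\mathbb R,A)$ put $\phi_{n,p}(w)=\int w(t)e^{it(h_n+p)}dt\in A$. By [BKR, Lemma 2.7], extended from $C_c$ to $L^1$ by density, (3.2) implies
$$\lim_n\sup_p\|\phi_{n,p}(w)\|=\|w\|_{A\rtimes\mathbb R}.\tag{4.2}$$
Let $w\in L^1(\mathbb R,J)$, put $w_F(t)=\alpha_F(w(t))$, and let $h\in A$. By (3.2), (4.1) and dominated convergence,
$$\phi_{n,p}([h,w_F])=[h,\phi_{n,p}(w_F)]+o(1)=[h,\alpha_F(\phi_{n,p}(w))]+o(1),$$
uniformly in $p$. By (4.2), in the norm of the crossed product,
$$\|[h,w_F]\|\le N(h)\|F\|_1\|w\|.\tag{4.3}$$

Take a jointly irreducible pair with $\pi(J)\ne0$. The ideal $J\rtimes\mathbb R$ then acts irreducibly, and $w_F$ acts as $\int F(s)e^{isH}we^{-isH}ds$. Let $I$ be an interval of length at most $\ell'$, and let $T=E(I)TE(I)$. Then $\int F(s)e^{isH}Te^{-isH}ds=T$. Kaplansky's density theorem and (4.3) give $\|[h_n,T]\|\le C'\|T\|$, where $C'=C\|F\|_1$. Taking $T=\langle\,\cdot\,,\zeta\rangle\xi$ and applying the commutator to $\zeta$ gives
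$$\|h_n\xi-\langle h_n\zeta,\zeta\rangle\xi\|\le C'\qquad\text{for unit vectors }\xi,\zeta\in E(I)\mathcal H.\tag{4.4}$$

**The contradiction.** For $P\in X_L$ with $\pi(J)\ne0$, define
$$\varphi_n(P)=\sup\{\langle h_n\xi,\xi\rangle:\xi\in E((0,\ell))\mathcal H,\ \|\xi\|=1\}.$$
We have $\varphi_n(P)>c$ exactly when, for some real $g\in C_c(0,\ell)$, the positive part of the multiplier $g(H)(h_n-c)g(H)$ is nonzero at $P$. So $\varphi_n$ is a well-defined bounded lower semicontinuous function. Its value at $\tau_pP$ is the same supremum for the interval $(p,p+\ell)$.

Fix $R>\ell+2C'$ and put $\Delta_n=\varphi_n\circ\tau_R-\varphi_n$. By (4.4), $|\varphi_n\circ\tau_p-\varphi_n|\le C'$ for $|p|\le\ell'-\ell$. Hence the $\Delta_n$ are uniformly bounded. By invariance, $\int\Delta_n\,d\mathfrak m=0$.

Fix $P$. Choose real $g_0\in C_c^\infty(0,\ell)$ and $g_1\in C_c^\infty(R,R+\ell)$ with $g_j(H)\ne0$. By irreducibility there is $y\in\mathcal J$ with $w=g_1(H)yg_0(H)\ne0$. By (4.4) and the spectral theorem,
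$$\|[h_n,w]-\Delta_n(P)w\|\le2C'\|w\|,\qquad\|[H,w]-Rw\|\le\ell\|w\|.$$
Since $[h_n,e^{itH}]=e^{itH}(\alpha_{-t}(h_n)-h_n)$, Proposition 3.1 and Fourier inversion give $[h_n,g_1(H)]y\to0$ and $y[h_n,g_0(H)]\to0$. Also $[h_n,y]\to-i\delta(y)$. Thus $[h_n,w]\to[H,w]$, and
$$\liminf_n\Delta_n(P)\ge R-\ell-2C'>0.$$
This contradicts Fatou's lemma. ∎

### Proof of Theorem 1

We use the Olesen–Pedersen criterion [P, 8.11.8]: $q\in\Gamma(\alpha)$ if and only if $I\cap\hat\alpha_q(I)\ne0$ for every nonzero closed ideal $I$ of $A\rtimes\mathbb R$.

First let $A$ be separable. By the criterion, every nonempty open subset of $X$ meets its $\tau_q$-translate. So for open $O$, the locally closed sets $O\setminus\tau_qO$ and $\tau_qO\setminus O$ have empty interior and are nowhere dense. The space $X$ is second countable, $T_0$ and Baire. Letting $O$ run through a countable base, we find a point $P$ fixed by $\tau_q$. Then $\Sigma(P)$ is nonempty and $q$-periodic. The orbit of $P$ lies in $X_q$ and carries an invariant probability measure, so Theorem 2(a) applies.

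For general $A$, suppose that $\mathcal D(h_n)\supset A[K]$. We build nonzero separable invariant subalgebras $A_1\subset A_2\subset\cdots$, with all $h_n\in A_1$. Given $A_k$, consider the nonzero elements $b=(c-\frac12)_+$, where $c$ runs through a countable dense subset of $(A_k\rtimes\mathbb R)_+$. For each $b$ the criterion gives $w\in A\rtimes\mathbb R$ with $\hat\alpha_q(b)wb\ne0$. Choose $A_{k+1}$ so that $A_{k+1}\rtimes\mathbb R$ contains all these $w$.

Let $A_\infty=\overline{\bigcup A_k}$. Every nonzero closed ideal of $A_\infty\rtimes\mathbb R$ contains one of the elements $b$. Hence $q\in\Gamma(\alpha|_{A_\infty})$, contradicting the separable case. ∎

## 5. The converse, and product flows

### Proof of Theorem 2(b)

Suppose there is no such net. By the Hahn–Banach theorem there are self-adjoint $x_1,\dots,x_k\in A[K]$ and $\psi_j\in A^*$ with
$$\sum_j\psi_j([h,x_j])=0\quad(h\in A),\qquad\sum_j\psi_j(\delta x_j)\ne0.\tag{5.1}$$
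Choose a nondegenerate representation $\rho$ on a separable space $\mathcal H_0$ in which the $\psi_j$ are normal. The first identity then extends to $h\in\rho(A)''$.

On $L^2(\mathbb R,\mathcal H_0)$ let $y\in A$ act as the function $t\mapsto\rho(\alpha_ty)$, and let $H=-i\,d/dt$. This covariant pair generates a von Neumann algebra $\mathcal N$, on which the dual action is $\hat\alpha_p=\operatorname{Ad}e^{-ipt}$. Its fixed points lie in $L^\infty(\mathbb R,\rho(A)'')$. The fixed points that also commute with all $e^{isH}$ are constant functions.

For each bounded interval $I$ we have $\int\hat\alpha_p(E(I))\,dp=|I|$. So $\mathcal T(y)=\int\hat\alpha_p(y)\,dp$ defines a bounded normal map from $E(I)\mathcal NE(I)$ to the fixed points.

Take a Schwartz function $F$ with $\hat F=1$ near $[-K,K]$, and put $\tilde\psi_j(y)=\int F(t)\psi_j(y(t))\,dt$. Let $e_s=E((s,\infty))$. Since $x_j\in A[K]$, the commutator $[e_s,x_j]$ lies in one of the corners above. Define a normal functional on the centre of $\mathcal N$ by
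$$\omega(z)=\sum_j\tilde\psi_j\big(\mathcal T(z[e_0,x_j])\big).$$
Testing on vectors of bounded $H$-spectrum shows that $\mathcal T([e_0,x_j])=[H,x_j]=-i\delta(x_j)$. Hence $\omega(1)\ne0$. Moreover,
$$\mathcal T(z[e_0,x_j])-\mathcal T(\hat\alpha_s(z)[e_0,x_j])=[h,x_j],\qquad h=\mathcal T(z(e_0-e_s)).$$
This $h$ commutes with the unitary group, so it is a constant function. By (5.1), $\omega$ is $\hat\alpha$-invariant.

By Glimm [G], there is a unique central projection-valued Borel measure $\mathcal E$ on $X$ which sends the open set of each ideal to the projection onto that ideal's essential subspace. By uniqueness it is equivariant. So $\omega\circ\mathcal E$ is a nonzero invariant complex measure. Its total variation $\mathfrak m$ is finite, nonzero and invariant.

Let $I\ni0$ be a bounded open interval of length greater than $K$, and let $Y_I=\{P:\Sigma(P)\cap I=\emptyset\}$. Then $\mathcal E(Y_I)E(I)=0$. An element of $A[K]$ cannot connect the spectral subspaces on opposite sides of $I$, so $\mathcal E(Y_I)[e_0,x_j]=0$. Thus $\mathfrak m(Y_I)=0$. By invariance the same holds for all translates of $I$. Using intervals with rational endpoints, we see that $\mathfrak m$ is carried by $X_K$, a contradiction. ∎

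**Remark 5.1.** Let $A$ be the compact operators on $L^2(\mathbb R)$, and let $\alpha_t=\operatorname{Ad}e^{itH}$ with $H$ multiplication by the variable. Then $\tau$ is translation on $X=\mathbb R$, so Theorem 2(b) applies for every $K$. Yet no sequence in $A$ converges on any $A[K]$.

Indeed, uniform boundedness would give (4.4) for all intervals $I$ of length $K$. Letting $\zeta\to0$ weakly gives $\|h_nE(I)\|\le C'$. So $\|[h_n,y]\|\le2C'\|y\|$ whenever $y=E(I+R)yE(I)$. For every $R$, some nonzero such $y$ is a product of rank-one operators in $A[K]$, and so lies in $\mathcal D(h_n)$. But $\|\delta y\|\ge(R-K)\|y\|$, which is impossible for large $R$.

### Proof of Corollary 3

Consider the corner given by a minimal diagonal projection of the first $n$ factors. Its nonzero frequencies have modulus at least $\sum_{i\le n}\lambda_i$. Hence $\Gamma(\alpha)=\{0\}$.

Regard the elements of $A$ as $C_0$-functions on the tail equivalence groupoid of $\{0,1\}^{\mathbb N}$. Then $\alpha_t$ is multiplication by $e^{itc}$, where $c(\omega',\omega)=\sum\lambda_j(\omega'_j-\omega_j)$. Let $T$ be the odometer, and let $j(\omega)$ be the position of the first zero of $\omega\neq(1,1,\dots)$. Then $c(T\omega,\omega)=g_{j(\omega)}$. Any two tail equivalent points are joined by finitely many such steps.

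Suppose that $L=\sup g_j<\infty$. For $\omega$ not eventually constant and $s\in\mathbb R$, represent $A$ irreducibly on $\ell^2$ of the tail class $\{T^k\omega:k\in\mathbb Z\}$. Let $H$ be multiplication by $c(\cdot,\omega)+s$. The kernel $P(\omega,s)$ lies in $X_L$. It is a Borel function of $(\omega,s)$, because the matrix coefficients are continuous. Also
$$P(T\omega,s+g_{j(\omega)})=P(\omega,s),\qquad\tau_pP(\omega,s)=P(\omega,s-p).$$
So we have an equivariant map into $X_L$ from a suspension flow over the odometer with bounded roof. That flow has an invariant probability measure, and Theorem 2(a) applies.

Suppose instead that $g_n\to\infty$ along a subsequence. Define diagonal elements
$$h_n(\omega)=\sum_{i<n}\lambda_i(\omega_i-\omega_n).$$
Then $h_n(T\omega)-h_n(\omega)$ equals $g_{j(\omega)}$ if $j(\omega)<n$, and equals $0$ if $j(\omega)>n$.

An element of $A[K]$ is supported where $|c|\le K$, hence on pairs at most $K$ steps apart. So on $A[K]$ the norm is equivalent to the supremum norm. If $g_n>K$, these pairs involve no step with $j(\omega)=n$, and therefore $|h_n(\omega')-h_n(\omega)|\le K$ on them. On each compact set this difference eventually equals $c$. Thus $i[h_n,y]\to\delta(y)$ along the subsequence, for every $y\in A[K]$ and every $K$. ∎

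## 6. Proof of Theorem 4

We use one of the irrational rotation flows studied by Kawahigashi (see [HM, §1]). Let $S,V$ be the unitary generators of the rotation algebra $A_{\sqrt2}$, with $SV=e^{2\pi i\sqrt2}VS$. Put
$$\beta_t(S)=e^{2\pi it}S,\qquad\beta_t(V)=e^{2\pi i\sqrt2t}V.$$
Then $\beta_1=\operatorname{Ad}S$ and $\beta_{\sqrt2}=\operatorname{Ad}V^*$. Extend $\beta$ to $D=\mathcal O_2\otimes A_{\sqrt2}$, trivially on the first factor. By Kirchberg's theorem, $D\cong D\otimes D\cong\mathcal O_2$. By Rørdam's theorem, the two factor embeddings $D\to D\otimes D$ are therefore approximately unitarily equivalent. See [R, Theorems 7.1.2 and 5.1.1].

Let $R$ be any nonzero C\*-algebra, and let $\alpha=\mathrm{id}\otimes\beta$ on $A=R\otimes D$. Write $\lambda_t$ for the canonical unitaries of the crossed product. The multipliers $S^*\lambda_1$ and $V\lambda_{\sqrt2}$ commute with $A$, and they implement $\hat\alpha_{2\pi}$ and $\hat\alpha_{-2\pi\sqrt2}$. By the Olesen–Pedersen criterion, the closed group $\Gamma(\alpha)$ is $\mathbb R$.

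In a covariant irreducible representation, $S^*\lambda_1$ would be a scalar. But it anticommutes with $\lambda_{1/2}$. So there is no such representation.

It remains to choose a separable nuclear $R$ making $\alpha$ approximately inner. We use a slow contraction of a cone, in the spirit of Voiculescu [V].

Let $B=D\rtimes_\beta\mathbb R$, with canonical unitaries $e^{itH}$. Then $D\subset M(B)$, and $f\mapsto f(H)$ embeds $C_0(\mathbb R)$ in $B$. Put $R_n=C_0((0,1],B^{\otimes n})$. Fix $g\in C_c(-1,1)$ with $0\le g\le1=g(0)$. For $L>0$ define an injective homomorphism
$$\Phi_L:R_n\to C_0(\mathbb R,R_n)\subset R_n\otimes B=R_{n+1},\qquad\Phi_L(b)(p)(s)=b\big(g(p/L)s\big),$$
where $b(0)=0$. For $f\in C_0(\mathbb R)$ and $d\in D$, we have $[f(H/L),d]\to0$ as $L\to\infty$. Hence in $M(R_n\otimes B\otimes D)$ the element $\Phi_L(b)$ asymptotically commutes with $1\otimes D\otimes D$.

**Claim.** *Given a finite set $\mathcal F\subset R_n\otimes D$ and $\varepsilon>0$, there are $L$ and a self-adjoint $h\in R_{n+1}\otimes D$ such that $\operatorname{Ad}e^{ith}$ and $\mathrm{id}\otimes\beta_t$ differ by less than $\varepsilon$ on $(\Phi_L\otimes\mathrm{id})(\mathcal F)$ for $|t|\le1$.*

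It suffices to treat finitely many elements $b_1b_2\otimes d$. Write $d'$ for the copy of $d$ in the middle factor $M(B)$, and $d''$ for the copy in the last factor. Choose a unitary $w\in 1\otimes D\otimes D$ with $w\beta_t(d)''w^*\approx\beta_t(d)'$ for $|t|\le1$. For large $L$,
$$w\,\Phi_L(b_1b_2)\beta_t(d)''\,w^*\approx\Phi_L(b_1)\beta_t(d)'\Phi_L(b_2)\qquad(|t|\le1),\tag{6.1}$$
with error as small as we wish.

Let $k=\chi(H)$ in the middle factor, where $\chi\in C_c(\mathbb R)$ is real and $\chi(p)=p$ on $[-L,L]$. Then $e^{itk}\Phi_L(b)=\Phi_L(b)e^{itH}$. So $\operatorname{Ad}e^{itk}$ carries the right side of (6.1) at time $0$ exactly to its value at time $t$. The bounded multiplier $h=w^*kw$ therefore has the required property. Finally replace $h$ by $ehe$, with $e$ far out in an approximate unit of $R_{n+1}\otimes D$. This is allowed because $e^{it\,ehe}\to e^{ith}$ strictly, uniformly for $|t|\le1$. The claim follows.

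Apply the claim inductively, with $\varepsilon_n\to0$ and with increasing finite sets that eventually contain the images of a countable dense subset of each stage. Let $R=\varinjlim(R_n,\Phi_{L_n})$. It is nonzero, separable and nuclear, and $\mathrm{id}\otimes\beta$ is approximately inner on $R\otimes D$. ∎

## 7. Proof of Theorem 5

For a representation $\rho$ on $\mathcal H$, let $\bar\rho(y)$ be the function $t\mapsto\rho(\alpha_ty)$, acting on $L^2(\mathbb R,\mathcal H)$. We use a result of Kishimoto, in the form given in [BKR, proof of Theorem 2.1 and Remark 2.3]. Under our hypotheses there is an irreducible $\rho$ such that $M=\bar\rho(A)''$ contains the scalar function $t\mapsto e^{iqt}$.

Fix a unit vector $\xi\in\mathcal H$ and put $K=q+\varepsilon$. Take a real Schwartz function $G$ with $\hat G=1$ near $[-q,q]$ and $\operatorname{supp}\hat G\subset[-K,K]$. We first prove a version of Kadison's transitivity theorem inside $A[K]$.

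**Claim.** *If $\langle\zeta,\xi\rangle$ is real, then $\zeta=\rho(y)\xi$ for some self-adjoint $y\in A[K]$ with $\|y\|\le2\|G\|_1\|\zeta\|$.*

Let $w\in A_G$ be a self-adjoint contraction. Put
$$T=\frac{2\pi}q,\qquad F(t)=\Big(\frac{\sin(qt/2)}{qt/2}\Big)^2,\qquad w_k=\frac1T\int F(s)e^{-ikqs}\alpha_s(w)\,ds.$$
The spectrum of $w_k$ lies in $[(k-1)q,(k+1)q]$, and only finitely many $w_k$ are nonzero. Poisson summation gives
$$W(t):=\sum_ke^{-ikqt}\rho(\alpha_tw_k)=\sum_jF(t-jT)\rho(\alpha_{jT}w).$$
The first expression shows that $W\in M$ and that its frequencies lie in $[-q,q]$. The second shows that $W$ is a self-adjoint contraction with $W(0)=\rho(w)$, because $\sum_jF(t-jT)=1$.

By Kaplansky's theorem choose self-adjoint contractions $a_i\in A$ with $\bar\rho(a_i)\to W$ strongly. Then
$$\rho(\alpha_G(a_i))\xi\to\int G(t)W(t)\xi\,dt=\rho(w)\xi.$$
By irreducibility, the vectors $\rho(w)\xi$ are dense in the unit ball of the real Hilbert space $\{\zeta:\langle\zeta,\xi\rangle\in\mathbb R\}$. The successive approximation argument of the open mapping theorem proves the claim.

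Now approximate the function $e^{iqt}$ \*-strongly by $\bar\rho(a)$, with $a\in A$ a contraction. Put $u=\int f(t)e^{-iqt}\alpha_t(a)\,dt$, where $f$ is an $\eta$-kernel and $\eta<\min(q,\varepsilon)$. For a good enough approximation, $\rho(u)\xi$ and $\rho(u)^*\xi$ are both within $\eta$ of $\xi$. Also $\|\delta u-iqu\|\le\eta$. So the contraction $x_0=\operatorname{Im}u\in A[K]$ satisfies
$$\|\rho(x_0)\xi\|\le\eta,\qquad\langle\rho(\delta x_0)\xi,\xi\rangle\ge q-(q+1)\eta.$$
By the claim, choose a self-adjoint $y\in A[K]$ with $\rho(y)\xi=\rho(x_0)\xi$ and $\|y\|\le2\|G\|_1\eta$. Put $x=(x_0-y)/(1+\|y\|)$. Since $\|\delta y\|\le K\|y\|$, for small $\eta$ we have
$$\|x\|\le1,\qquad\rho(x)\xi=0,\qquad\langle\rho(\delta x)\xi,\xi\rangle\ge q-\varepsilon.$$
Write $x=x^{1/3}x^{2/3}$, using the real cube root. Both factors are self-adjoint and annihilate $\xi$. By the Leibniz rule, $\langle\rho(d(x))\xi,\xi\rangle=0$ for every bounded derivation $d$. Hence $\|\delta(x)-d(x)\|\ge q-\varepsilon$. ∎

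## References

[BKR] O. Bratteli, A. Kishimoto, D. W. Robinson, *Approximately inner derivations*, Math. Scand. 103 (2008), 141–160. Numbering follows arXiv:math/0703013.

[CT] J. Christensen, K. Thomsen, *KMS states on the crossed product C\*-algebra of a homeomorphism*, arXiv:1912.06069.

[G] J. Glimm, *Families of induced representations*, Pacific J. Math. 12 (1962), 885–911.

[HM] C. Houdayer, A. Marrakchi, *The classification of flows on II₁ factors and Connes' bicentralizer problem*, arXiv:2609.11462.

[K] A. Kishimoto, *Approximately inner flows*, arXiv:1410.8213.

[P] G. K. Pedersen, *C\*-Algebras and their Automorphism Groups*, Academic Press, 1979.

[R] M. Rørdam, *Classification of Nuclear, Simple C\*-Algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.

[V] D. Voiculescu, *A note on quasi-diagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991), 267–271.
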